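\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}

\title{When Is an Infrared Sector Observable?\\ A Sharp Bound on Soft-Photon Current Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soft photons cancel in inclusive cross sections. It has been argued that they survive in real-time current correlators, where they would produce $1/f$ noise. We settle this question nonperturbatively for conducting networks with thermal noise. The network may be nonlinear, disordered, interacting and driven, and it may be measured adaptively.

We compare the true theory with one in which the photons have a gap $\Lambda$. If the current noise is bounded, the outputs of any experiment of duration $T$ differ in trace distance by $O(\sqrt{T\Lambda^5})$, apart from an explicit switching term. A matching lower bound shows that this rate is optimal. If only the mean-square current is bounded, a gap $\Lambda=T^{-1/2}\gg T^{-1}$ is still undetectable as $T\to\infty$. Soft photons therefore do not generate a $1/f$ spectrum.

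The proof represents both closed-time-path kernels of the soft sector exactly by a classical force with feedback. This gives a Girsanov inequality for influence functionals that does not involve the norm of the coupling operator. For a bath with resistance $\propto\omega^p$, the threshold of observability is $T\Lambda^{2p+1}\sim1$.
\end{abstract}

\tableofcontents

\section{Introduction}

The infrared divergence of bremsstrahlung counts photons that carry almost no energy. Whether they leave a trace in the fluctuations of a current has been disputed for fifty years. Morikawa~\cite{Morikawa} recently gave the question a closed-time-path (CTP) formulation. He converts the imaginary part of the soft influence action into a classical force, passes it through a Drude response, and obtains
\begin{equation}
S_J(\omega)=\frac{A_J}{|\omega|},\qquad T^{-1}\lesssim|\omega|\lesssim\gamma_{\rm imp},
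\label{eq:claim}
\end{equation}
where $T$ is the observation time and $\gamma_{\rm imp}$ the scattering rate. We carry out this programme without a linear-response or eikonal approximation. The classical representation can be made exact, but it leads to the opposite conclusion about \eqref{eq:claim}.

There are three steps.
\begin{enumerate}
\item \emph{An exact classical force.} Above a finite noise threshold, a Gaussian sector acts on any quantum system exactly as a classical random force with feedback (Theorem~1). The error of relative order $1/n$ in the occupation number estimated in~\cite{Morikawa} is absent from this representation.
\item \emph{A Girsanov inequality.} Two environments with a common noise floor can be distinguished only as far as the Hilbert--Schmidt norms of their kernel differences and one two-point function allow (Theorem~2).
\item \emph{A sharp infrared bound.} For bounded current noise, the threshold for detecting the photons below frequency $\Lambda$ is $T\Lambda^5\sim1$ (Theorems~3 and~4). The upper bound also holds when the resistors have the full Planck spectrum (Theorem~5).
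\end{enumerate}

\paragraph{Historical context.}
The soft-photon theory of $1/f$ noise is due to Handel~\cite{Handel}. Its critics showed that his derivation fails~\cite{Kiss,NFK,Weissman}, which left room for a different derivation of the same effect. Fukuyama's no-go argument~\cite{Fukuyama} rests on the cancellation in inclusive observables and on the conformal invariance of the free Maxwell field. Rey's open-system treatment~\cite{Rey} concerns scattering at one loop and in the leading soft approximation.

Section~5 of~\cite{Morikawa} replies to Fukuyama that an interacting current, followed through many collisions, is covered by neither of his arguments. Our bound covers this case, and it applies to the entire probability law of the measured record.

\paragraph{Relation to prior work.}
Theorem~1 is a variant of known constructions. Weak measurement and feedback go back to~\cite{CM,WM}, and their use to imitate an interaction to~\cite{KTM}. Di\'osi measured retarded observables with pointers and noted that feedback can supply complex bath correlations~\cite{Diosi}. Related classical--quantum path integrals appear in~\cite{OW,TT}. Bounding quantum distinguishability by that of a classical simulation is standard in metrology~\cite{DKG}, and it has been applied to classical noise spectra~\cite{Ng}. The relative-entropy step is Girsanov's~\cite{Girsanov}.

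To our knowledge Theorems~2--5 are new. The existing nonperturbative error bounds for Gaussian baths~\cite{Mascherpa,LiuLu,Huang} involve the squared norm of the coupling operator times the $L^1$ norm of the kernel difference. In a conductor that operator is the transferred charge, which is macroscopic and grows with time. Theorem~2 removes this dependence and replaces the $L^1$ norm by an $L^2$ norm, at the price of assuming a noise floor.

\paragraph{Structure of the paper.}
Section~\ref{sec:ctp} gives the classical representation and the inequality. Section~\ref{sec:qed} applies them to QED, and Section~\ref{sec:oneoverf} draws the consequences for $1/f$ noise. Section~\ref{sec:other} treats other infrared sectors. Section~\ref{sec:obs} evaluates the bound for a laboratory circuit, and Section~\ref{sec:scope} states its limits. Appendix~\ref{app:slice} derives the influence functional and its continuum limit. Appendix~\ref{app:planck} proves Theorem~5.

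\section{The CTP influence functional as an exact classical force}
\label{sec:ctp}

We set $\hbar=c=k_B=\epsilon_0=1$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $d(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$ for the trace distance. The probabilities of any event in two states differ by at most $d$.

\subsection{Setting}

The system contains the conductor, its sources, and all detectors and memory registers. Measurements, and any control conditioned on them, are thus part of its unitary evolution. We work in the interaction picture and slice time, so that a centred Gaussian field $B_j$ acts through successive kicks $e^{-\ii X_jB_j}$. The $X_j$ are arbitrary bounded self-adjoint operators, which need not commute. By norm approximation we may assume that they have finite spectra.

Let $P(x)$ be the time-ordered product of the spectral projections for a sequence of eigenvalues $x$. Put $x_a=x^+-x^-$ and $x_r=(x^++x^-)/2$. Tracing out the field gives the Feynman--Vernon formula~\cite{FV}
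\begin{equation}
\rho[N,K]=\sum_{x^+,x^-}\exp\!\left[-\tfrac12x_a^\top Nx_a-\ii x_a^\top Kx_r\right]P(x^+)\,\rho\,P(x^-)^\dagger .
\label{eq:FV}
\end{equation}
The noise kernel is $N_{jl}=\frac12\langle\{B_j,B_l\}\rangle$. The retarded kernel is $K_{jl}=-\ii[B_j,B_l]$ for $j>l$, and zero otherwise. Kernels of independent fields add, and classical noise has $K=0$.

Let $(N_0,K_0)$ be the kernels of any Gaussian field, and let $h$ be a real lower-triangular matrix. We compare
\begin{align}
\rho_0&=\rho[N_0+M,\;K_0],\qquad M=\tfrac12(hh^\top+h^\top h),\nonumber\\
\rho_1&=\rho[N_0+M+hnh^\top,\;K_0+hkh].
\label{eq:pair}
\end{align}
Here $n$ is real symmetric, not necessarily positive, and $k$ is real and strictly lower triangular. The matrix $M$ is the noise floor. Except in Appendix~\ref{app:planck} we take $h=1$. The floor is then unit white noise, and $n$, $k$ are simply the differences of the kernels.

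\subsection{The representation}

\paragraph{Theorem 1.}
\emph{Suppose that $Z=\frac12(1+2n-kk^\top)\ge0$. Then $\rho_1$ is exactly the state produced by the field $(N_0,K_0)$ together with a weak measurement of $hX$, with record $y$, and kicks $e^{-\ii X_jf_j}$ by the classical force}
\begin{equation}
f=hu,\qquad u=ky+\zeta .
\label{eq:force}
\end{equation}
\emph{Here $\zeta$ is an independent centred Gaussian vector with covariance $Z$.}

\paragraph{Proof.}
For each $j$ prepare a pointer with wave function $\varphi(y)=\pi^{-1/4}e^{-y^2/2}$. At step $i$, apply the kick, displace every pointer $j\ge i$ by $h_{ji}X_i$, and read pointer $i$. Since $k$ is strictly lower triangular, $f_i$ uses only earlier readings. For given $u$ and $y$, the history $x$ acquires the amplitude
\begin{equation}
A(x;u,y)=e^{-\ii x^\top hu}\prod_j\varphi\big(y_j-(hx)_j\big).
\label{eq:amp}
\end{equation}
The two branches together give
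\begin{equation}
A(x^+)\overline{A(x^-)}=e^{-\ii x_a^\top hu}\,e^{-|hx_a|^2/4}\prod_j\pi^{-1/2}e^{-(y_j-(hx_r)_j)^2}.
\label{eq:two}
\end{equation}
Substitute $u=ky+\zeta$ and $y=hx_r+\eta$. The last product makes $\eta$ Gaussian with covariance $\frac12$. Averaging over $\eta$ and $\zeta$ yields
\[
\exp\!\left[-\ii x_a^\top hkh\,x_r-\tfrac12x_a^\top\Big(\tfrac12h^\top h+h\big(\tfrac12kk^\top+Z\big)h^\top\Big)x_a\right].
\]
The matrix in the second term is $M+hnh^\top$. Multiplying by the influence functional of $(N_0,K_0)$ gives \eqref{eq:pair}. \hfill$\square$

\medskip
The Hubbard--Stratonovich identity turns only $N$ into a $c$-number force. In \eqref{eq:force} the retarded kernel also acts on a $c$-number, the record $y$. The cost is met by the noise floor, half of which is reinterpreted as measurement back-action. For $h=1$ and $n\ge0$, it suffices that $k$ have operator norm at most one. For a stationary kernel this follows from $\int_0^\infty\|k(t)\|\dd t\le1$, whatever the duration of the experiment.

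\subsection{A Girsanov inequality}

Let $\hat X_j$ be the Heisenberg operators in the model $\rho_0$, and let $\langle\cdot\rangle_0$ denote its expectation. Define
\begin{equation}
W=\sum_j\big\langle(kh\hat X)_j^2\big\rangle_0,\qquad
\varepsilon=\|n\|_2+\|k\|_2+\sqrt W .
\label{eq:eps}
\end{equation}

\paragraph{Theorem 2.}
\emph{If $\varepsilon\le\frac14$, then $d(\rho_0,\rho_1)\le\varepsilon$. In particular, $d(\rho_0,\rho_1)\le4\varepsilon$ whenever $\rho_1$ is a state.}

\paragraph{Proof.}
Put $Y=2n-kk^\top$, so that $Z=\frac12(1+Y)$. Then $\|Y\|_2\le2\|n\|_2+\|k\|_2^2\le\frac12$, and Theorem~1 applies. Let $\rho_*$ be the state produced by the same procedure with the same $k$, but with $Z$ replaced by $\frac12$. The state $\rho_0$ is produced with $k=0$ and $Z=\frac12$.

\emph{Changing the noise.} The states $\rho_1$ and $\rho_*$ are the images of two laws for $\zeta$ under one channel. In terms of the eigenvalues $\lambda_i\in[-\frac12,\frac12]$ of $Y$, the relative entropy of these laws is
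\[
\tfrac12\sum_i\big[\lambda_i-\ln(1+\lambda_i)\big]\le\tfrac12\|Y\|_2^2 .
\]
Pinsker's inequality bounds the total variation distance by the square root of half the relative entropy. Hence
\begin{equation}
d(\rho_1,\rho_*)\le\tfrac12\|Y\|_2\le\|n\|_2+\tfrac12\|k\|_2^2 .
\label{eq:step1}
\end{equation}

\emph{Removing the feedback.} Let $Q_0$ and $Q_*$ be the laws of $(u,y)$ in the procedures for $\rho_0$ and $\rho_*$. The amplitude \eqref{eq:amp} does not contain $k$. The final state conditioned on $(u,y)$ is therefore the same in both procedures, and $d(\rho_0,\rho_*)$ is at most the total variation distance between $Q_0$ and $Q_*$. For the same reason, their density ratio comes only from the law of $\zeta$:
\[
\ln\frac{\dd Q_0}{\dd Q_*}=\sum_j\big[(u_j-(ky)_j)^2-u_j^2\big].
\]
Under $Q_0$, the variable $u_j$ is centred and independent of the earlier readings. The cross terms thus have zero mean, and the relative entropy is $\E_0|ky|^2$.

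By \eqref{eq:two}, $\E_0[yy^\top]=\frac12+hCh^\top$, where $C_{jl}$ is the trace of the path sum for $\rho_0$ with $x_{r,j}x_{r,l}$ inserted. Inserting $x_{r,j}$ applies $\frac12\{X_j,\cdot\}$ at step $j$, so $C_{jl}=\frac12\langle\{\hat X_j,\hat X_l\}\rangle_0$. It follows that $\E_0|ky|^2=\frac12\|k\|_2^2+W$. Pinsker's inequality gives
\begin{equation}
d(\rho_0,\rho_*)\le\tfrac12\|k\|_2+\sqrt{W/2}.
\label{eq:step2}
\end{equation}
Adding \eqref{eq:step1} and \eqref{eq:step2} proves the first claim. The second follows because $d\le1$. \hfill$\square$

\medskip
The inequality contains neither the norms of the $X_j$ nor the number of slices. It passes to continuous time, with sums replaced by integrals (Appendix~\ref{app:slice}).

\section{Soft QED: a conductor with and without a photon gap}
\label{sec:qed}

\subsection{Gauge-invariant kernels}

Consider a network with any finite number of branches $\alpha$. Let $X_\alpha$ be the charge that has passed through branch $\alpha$, and let $J_\alpha=\dot X_\alpha$. The current density is $\sum_\alpha J_\alpha\mathbf g_\alpha(\mathbf x)$, where the $\mathbf g_\alpha$ are smooth, compactly supported profiles of length $\ell_\alpha=\int|\mathbf g_\alpha|\dd^3x$. In the Power--Zienau form~\cite{PZ}, the coupling to the transverse field is
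\begin{equation}
H=H_0(t)+\frac12\int\dd^3x\Big[\Big(\boldsymbol\Pi+\sum_\alpha X_\alpha\mathbf g_\alpha^\perp\Big)^2+(\nabla\times\mathbf A)^2\Big].
\label{eq:H}
\end{equation}
No multipole expansion is made. The Hamiltonian $H_0(t)$ contains the impurities, the Coulomb interaction, the bias and the apparatus.

We assume that the $X_\alpha(t)$ commute at equal times, that $X_\alpha$ and $J_\alpha$ are bounded, and that the charges are counted from zero, so that $X_\alpha(0)\rho=0$. An interacting tight-binding conductor with charge counters of arbitrarily large range is an example. The operator norms will not enter Theorem~3. The photons start in a thermal state at temperature $\Theta_\gamma\ge0$, uncorrelated with the system. Any preparation period is counted in $T$.

The charge $X_\alpha$ couples to $B_\alpha=\int\mathbf g_\alpha\cdot\boldsymbol\Pi\,\dd^3x$. A mode expansion gives
\begin{equation}
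\gamma(t)=\frac2\pi\int_0^\infty\! R(\omega)\cos\omega t\,\dd\omega,\quad
K(t)=\theta(t)\gamma'(t),\quad
N(\omega)=R(|\omega|)\,|\omega|\coth\frac{|\omega|}{2\Theta_\gamma}.
\label{eq:kernels}
\end{equation}
Here $R$ is the positive semidefinite matrix of radiation resistances,
\begin{equation}
R_{\alpha\beta}(\omega)=\frac{\omega^2}{16\pi^2}\int\dd\Omega\;
\operatorname{Re}\big[\tilde{\mathbf g}_\alpha(\mathbf q)^*\cdot P^T\tilde{\mathbf g}_\beta(\mathbf q)\big]_{|\mathbf q|=\omega},
\end{equation}
and $P^T$ is the transverse projector. The term $\frac12X^\top\gamma(0)X$ in \eqref{eq:H} is absorbed into $H_0$. For a fixed vector $\mathbf v$ one has $\int\dd\Omega\,|P^T\mathbf v|^2=\frac{8\pi}3|\mathbf v|^2$. Minkowski's inequality therefore gives $R_{\alpha\alpha}\le\ell_\alpha^2\omega^2/6\pi$.

As in the Drude--Langevin equation of~\cite{Morikawa}, each branch carries white Johnson noise. Its two-sided spectral density is $D_\alpha=2R_\alpha\Theta$, for a resistance $R_\alpha$ at temperature $\Theta$. The friction and quantum noise of the resistors form a further Gaussian field, which is left arbitrary. We rescale $X_\alpha\to\sqrt{D_\alpha}X_\alpha$ and $\mathbf g_\alpha\to\mathbf g_\alpha/\sqrt{D_\alpha}$. The floor is then unit white noise, and
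\begin{equation}
\tr R(\omega)\le\kappa\,\omega^p,\qquad p=2,\qquad\kappa=\sum_\alpha\frac{\ell_\alpha^2}{6\pi D_\alpha}.
\label{eq:kappa}
\end{equation}
We keep $p\ge0$ general for later use.

\subsection{The effect of a gap}

Define the \emph{gapped theory} by raising the frequency of every mode with $|\mathbf q|<\Lambda$ to $|\mathbf q|+\Lambda$. The coupling in \eqref{eq:H} and the photon temperature are unchanged. This theory has no photons below $\Lambda$. The resistance of the true theory exceeds that of the gapped theory by
\begin{equation}
\delta R(\omega)=R(\omega)\,\mathbf 1_{[0,\Lambda)}(\omega)-R(\omega-\Lambda)\,\mathbf 1_{[\Lambda,2\Lambda)}(\omega).
\label{eq:dR}
\end{equation}
Since $\int\delta R\,\dd\omega=0$, we have $\delta\gamma(0)=0$. The term absorbed into $H_0$ is thus the same in both theories.

Two numbers describe the current. Choose any $c$-number function $\bar I(t)$, for instance the mean current, and put $I_*=|\bar I(0)|+\int_0^T|\bar I'|\dd t$. Let $s$ be such that, in one of the two theories,
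\begin{equation}
\Big\langle\Big(\int_0^Tv\cdot(J-\bar I)\,\dd t\Big)^2\Big\rangle\le s\int_0^T|v|^2\dd t
\quad\text{for all real }v.
\label{eq:s}
\end{equation}
For stationary fluctuations, the supremum of the noise spectrum is such an $s$. By the Cauchy--Schwarz inequality, one may always take
\begin{equation}
\bar I=0,\qquad s=\int_0^T\langle|J|^2\rangle\,\dd t .
\label{eq:crude}
\end{equation}

\paragraph{Theorem 3.}
\emph{Let $\rho_T$ and $\rho_T^\Lambda$ be the final states of the system, including all records, in the true and gapped theories. Define}
\begin{equation}
\varepsilon_\Lambda=2\kappa\Lambda^p\left[\sqrt{\frac{\Lambda T}{2p+1}}\,\big(\Theta_\gamma+2\Lambda+\sqrt s\,\big)+\frac{I_*}{\sqrt{(2p-1)\Lambda}}\right].
\label{eq:main}
\end{equation}
\emph{For $p\le\frac12$, take $\bar I=0$ and omit the last term. If $\varepsilon_\Lambda<\frac14$, then $d(\rho_T,\rho_T^\Lambda)\le\varepsilon_\Lambda$.}

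\paragraph{Proof.}
Apply Theorem~2 with $h=1$, taking for $\rho_0$ the theory in which \eqref{eq:s} holds. Up to a common sign, $n=\delta N$ and $k=\theta\,\delta\gamma'$.

Put $b^2=\kappa^2\Lambda^{2p+1}/(2p+1)$. A positive matrix satisfies $\|R\|_2\le\tr R$, so $\int_0^\infty\|\delta R\|_2^2\,\dd\omega\le2b^2$. On the support of $\delta R$ we have $\omega\le2\Lambda$ and $\omega\coth(\omega/2\Theta_\gamma)\le2(\Theta_\gamma+\Lambda)$. Plancherel's theorem then gives
\begin{align}
\|n\|_2^2&\le T\int_{-\infty}^\infty\|\delta N(t)\|_2^2\,\dd t\le\frac8\pi Tb^2(\Theta_\gamma+\Lambda)^2,\label{eq:nb}\\
\|k\|_2^2&\le T\int_0^\infty\|\delta\gamma'(t)\|_2^2\,\dd t\le\frac{16}\pi Tb^2\Lambda^2 .\label{eq:kb}
\end{align}

For $W$ we integrate by parts. Because $\delta\gamma(0)=0$ and $X(0)\rho=0$, on the initial state
\begin{equation}
\int_0^t\delta\gamma'(t-t')\hat X(t')\,\dd t'=\int_0^t\delta\gamma(t-t')\hat J(t')\,\dd t' .
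\label{eq:parts}
\end{equation}
Split $J=(J-\bar I)+\bar I$. For the first part, apply \eqref{eq:s} to each row of $\delta\gamma$ at each $t$. Since $\int_0^\infty\|\delta\gamma\|_2^2\,\dd t\le4b^2/\pi$, this part contributes at most $(4Tb^2s/\pi)^{1/2}$ to $\sqrt W$.

For the second part let $\Gamma(t)=\int_0^t\delta\gamma$. Then $\delta\gamma*\bar I=\Gamma\,\bar I(0)+\Gamma*\bar I'$, whose $L^2$ norm is at most $I_*\|\Gamma\|_{L^2}$. Moreover,
\[
\|\Gamma\|_{L^2}^2=\frac2\pi\int_0^\infty\frac{\|\delta R\|_2^2}{\omega^2}\,\dd\omega\le\frac4\pi\,\frac{\kappa^2\Lambda^{2p-1}}{2p-1}.
\]
Adding the four contributions gives
\[
\varepsilon\le b\sqrt{\frac T\pi}\Big[2\sqrt2\,\Theta_\gamma+(4+2\sqrt2)\Lambda+2\sqrt s\Big]+\frac{2\kappa\Lambda^pI_*}{\sqrt{\pi(2p-1)\Lambda}}\le\varepsilon_\Lambda .\qquad\square
\]

For photons with $s$ and $I_*$ fixed, the bound is $O(\sqrt{T\Lambda^5}+\Lambda^{3/2})$. The second term comes from switching on the mean current and does not grow with $T$. No expansion in the charge was used, and nothing was assumed about relaxation or ergodicity.

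\subsection{Optimality}

\paragraph{Theorem 4.}
\emph{Consider one branch with a bounded total noise spectrum, and suppose that $\kappa'\omega^p\le R(\omega)\le\kappa\omega^p$ at low frequency, with $\kappa'>0$. There are constants $c,s>0$ with the following property. Whenever $\Lambda\le c$ and $\Lambda T\ge1/c$, some experiment satisfies \eqref{eq:s} with $\bar I=0$ and has}
\[
d(\rho_T,\rho_T^\Lambda)\ge c\min\big\{1,\sqrt{T\Lambda^{2p+1}}\big\}.
\]

\paragraph{Proof.}
The experiment is a lock-in measurement of the radiation resistance. Draw $\omega_0$ uniformly from $[\Lambda/3,2\Lambda/3]$ and a phase $\phi$ uniformly from $[0,2\pi]$, and store both. Fix a nonzero smooth function $w$ supported in $(0,1)$ with $|w|\le1$. Set
\[
I(t)=\sqrt\Lambda\,w(t/T)\cos(\omega_0t+\phi),\qquad \psi=\beta I/\|I\|_{L^2},\qquad 0<\beta\le1 .
\]
Prepare a qubit in an eigenstate of $\sigma_x$, and let
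\[
X(t)=\int_0^tI(t')\,\dd t'+\tfrac12\sigma_z\psi(t).
\]
Averaging over $\phi$ and $\omega_0$ and using Plancherel's theorem gives $\E(\int vI)^2\le3\pi\|v\|_{L^2}^2$. For large $\Lambda T$ we also have $\|\dot\psi\|_{L^2}=O(\Lambda)$. Thus \eqref{eq:s} holds with a constant $s$.

The coherence of the qubit is multiplied by the influence functional at $x_a=\psi$ and $x_r=\int_0^tI$. In both theories its modulus is at least some constant $m>0$, because the noise spectrum is bounded and $\|\psi\|_{L^2}\le1$. The two phases differ by
\[
\Phi=\int_0^T\psi\,(\delta\gamma*I)\,\dd t=\frac{\beta}{\|I\|_{L^2}}\int\frac{\dd\omega}{2\pi}\,\delta R(|\omega|)\,|\tilde I(\omega)|^2 .
\]

As $\Lambda T\to\infty$, the fraction of $|\tilde I|^2$ outside $\Lambda/4<|\omega|<\Lambda$ tends to zero, uniformly in $\omega_0$ and $\phi$. Inside that band $\delta R\ge\kappa'(\Lambda/4)^p$, and everywhere $|\delta R|\le\kappa\Lambda^p$. Since $\|I\|_{L^2}^2$ is of order $\Lambda T$, we obtain $\Phi\ge c'\beta\sqrt{T\Lambda^{2p+1}}$ for some $c'>0$.

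Take $\beta=1$ if this gives $\Phi\le1$, and otherwise choose $\beta$ so that $\Phi=1$. For every $\omega_0$ and $\phi$, the two qubit states are then at trace distance at least $\frac12m\sin\Phi$. Averaging proves the claim. \hfill$\square$

\subsection{Resistors with the Planck spectrum}

White noise is an idealization, but the result does not depend on it. Suppose instead that the resistors form a quantum bath of the type \eqref{eq:kernels} at temperature $\Theta>0$. Let their resistance matrix $R_0(\omega)$ be continuous, rapidly decreasing and positive definite at $\omega=0$. No classical noise is added.

For an integer $q\ge1$, replace \eqref{eq:dR} by
\begin{equation}
\delta R(\omega)=\sum_{j=0}^q(-1)^j\binom qj R(\omega-j\Lambda)\,\mathbf 1_{[0,\Lambda)}(\omega-j\Lambda).
\label{eq:dRq}
\end{equation}
The term $j=0$ removes all photons below $\Lambda$. The terms $j\ge1$ are subtracted from $R_0$ and have temperature $\Theta$. They change $R_0$ by $O(\Lambda^2)$ on $[\Lambda,(q+1)\Lambda]$, so the comparison environment is physical for small $\Lambda$. We again call its final state $\rho_T^\Lambda$.

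\paragraph{Theorem 5.}
\emph{Fix the branch profiles and the baths. Let $\Lambda=T^{-\vartheta}$ with $0<\vartheta\le1$, and suppose that $\|X\|$ and $\|J\|$ are bounded by a fixed power of $T$. There are $q$ and $C$ such that, for all large $T$,}
\[
d(\rho_T,\rho_T^\Lambda)\le C\Big[\sqrt{T\Lambda^5}\,(1+\sqrt s\,)+\Lambda^{3/2}I_*\Big].
\]
The proof is in Appendix~\ref{app:planck}.

\section{The absence of a soft-photon \texorpdfstring{$1/f$}{1/f} term}
\label{sec:oneoverf}

\paragraph{Consequence for the measured spectrum.}
Assume only that the mean-square current stays bounded. Take $\Lambda=T^{-1/2}$ and use \eqref{eq:crude}. Theorem~3, or Theorem~5 in its setting, gives
\begin{equation}
d(\rho_T,\rho_T^\Lambda)=O(T^{-1/4}).
\label{eq:nogo}
\end{equation}
Every statistic $\mathcal P$ of the record therefore has asymptotically the same law with and without the photons below $T^{-1/2}$. This includes the periodogram at every frequency, with or without bias. Means are controlled as well, since the Cauchy--Schwarz inequality gives
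\[
|\E\mathcal P-\E_\Lambda\mathcal P|\le\sqrt{2d\,\big(\E\mathcal P^2+\E_\Lambda\mathcal P^2\big)} .
\]

This excludes the mechanism behind \eqref{eq:claim}, in which photons of frequency $\omega$ supply Gaussian noise of density $A_J/|\omega|$. That mechanism predicts a periodogram of order $A_JT$ at $\omega\sim T^{-1}$. With a gap, it predicts at most order $A_J/\Lambda=A_JT^{1/2}$. A threshold at $T^{3/4}$ would then separate the two theories with probability tending to one, contradicting \eqref{eq:nogo}. Memory accumulated over many collisions cannot help, because the theorem includes the full retarded kernel.

\paragraph{Where the factor $1/|\omega|$ came from.}
For one nonrelativistic carrier in vacuum, \eqref{eq:kernels} gives the force spectrum $e^2|\omega|^3/6\pi$. Take two histories whose velocities differ permanently by $\Delta v$ after a collision. Their separation has squared Fourier amplitude $\Delta v^2/\omega^4$, so
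\begin{equation}
x_a^\top Nx_a=\int\frac{\dd\omega}{2\pi}\,\frac{e^2|\omega|^3}{6\pi}\,\frac{\Delta v^2}{\omega^4}
=\frac{2\alpha_{\rm em}}{3\pi}\,\Delta v^2\int\frac{\dd\omega}\omega .
\end{equation}
This is the Bloch--Nordsieck logarithm. It is the value of the quadratic form on one pair of histories. Section~4.2 of~\cite{Morikawa} uses its integrand as the kernel of the form, which assigns to the force a factor $\omega^{-4}$ that belongs to the history.

With the correct kernel, the same Drude calculation gives a photon contribution to $S_J$ proportional to $|\omega|^3\coth(|\omega|/2\Theta_\gamma)$. This linear result is standard~\cite{FLO}. Theorem~3 shows that nonlinearity, disorder and driving do not restore a soft-photon $1/f$ term.

\section{Soft gravitons and other infrared sectors}
\label{sec:other}

The proofs of Theorems~3 and~4 use only \eqref{eq:kernels} and the power $p$. They therefore apply to any Gaussian sector coupled linearly to a system with a white noise floor. For example, a mass quadrupole coupled to linearized gravity in the long-wavelength approximation has $R=G\omega^4/5$, by the quadrupole formula. Table~\ref{tab:sectors} lists three cases.

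\begin{table}[htbp]
\centering
\begin{tabular}{@{}lccc@{}}
\toprule
Sector & $p$ & Threshold gap & Distance at fixed large $\Lambda T$\\
\midrule
Ohmic bath & 0 & $T^{-1}$ & order one\\
Photons & 2 & $T^{-1/5}$ & $T^{-2}$\\
Gravitons & 4 & $T^{-1/9}$ & $T^{-4}$\\
\bottomrule
\end{tabular}
\caption{Observability of a gap for the best experiment with fixed $s$ and $\bar I=0$.}
\label{tab:sectors}
\end{table}

\paragraph{When the vacuum is itinerant.}
The last column retains part of the picture proposed in~\cite{Morikawa}. A fixed displacement of $X$ creates a cloud whose number of quanta is proportional to $\int R(\omega)\,\dd\omega/\omega$. Among the powers $p\ge0$, this diverges only for $p=0$, which is the case of the orthogonality catastrophe~\cite{Anderson}. By Theorems~3 and~4, it is also the only case in which modes of frequency $\sim T^{-1}$ remain visible as $T\to\infty$.

Thus, within this family, an infrared sector is observable on its own time scale exactly when a \emph{bounded} displacement leads to an orthogonal vacuum. For photons, orthogonality requires a displacement that grows without bound.

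\section{Observational consequences and falsifiability}
\label{sec:obs}

Consider one branch of length $\ell$ and resistance $R_{\rm c}$, at the same temperature $\Theta$ as the radiation. Its mean current rises monotonically to $I$, and its noise is at most $F$ times the Johnson value. Let $r=Z_{\rm vac}(\Lambda\ell/c)^2/(6\pi R_{\rm c})$, where $Z_{\rm vac}\simeq377\,\Omega$. In ordinary units, \eqref{eq:main} reads
\begin{equation}
\varepsilon_\Lambda=r\left[\sqrt{\frac{\Lambda T}5}\Big(1+\frac{2\hbar\Lambda}{k_B\Theta}+2\sqrt F\Big)+\sqrt{\frac{2R_{\rm c}I^2}{3k_B\Theta\Lambda}}\,\right].
\end{equation}

Take $\ell=1\,$m, $R_{\rm c}=1\,$k$\Omega$, $\Theta=300\,$K, $I=1\,$mA, $F=100$ and $T=1$ year. For $\Lambda/2\pi=1\,$kHz one has $r\simeq8.8\times10^{-12}$ and $\varepsilon_\Lambda<10^{-4}$. A gap of one kilohertz changes no probability in this year-long experiment by as much as $10^{-4}$.

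The assumption on the noise can be dropped. If we know only that the root-mean-square current is at most $1\,$mA, then \eqref{eq:crude} gives $\varepsilon_\Lambda<10^{-3}$ for $\Lambda/2\pi=0.1\,$Hz. This gap still covers more than six decades above $1/T$. Whatever $1/f$ noise such a circuit shows would also be seen with those photons absent.

\section{Scope of the result}
\label{sec:scope}

Four limits should be kept in view.
\begin{enumerate}
\item Every coupled branch needs a noise floor, supplied either by white noise or by a resistor at positive temperature. A network at exactly zero temperature with no other noise is not covered.
\item The matter couples to the transverse field through finitely many smeared branch charges. We do not treat relativistic QED with pair creation.
\item The Coulomb interaction is part of $H_0$ and is the same in both theories. We therefore say nothing about $1/f$ noise from defects or from Coulomb-field fluctuations~\cite{Kazakov}. Nor do we bound the effects of photons far above $\Lambda$.
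\item The de Sitter and phase-transition applications of~\cite{Morikawa} involve growing modes and are not addressed.
\end{enumerate}

\section{Conclusion}

In the presence of thermal noise, the soft sector can be treated exactly as a classical force, with its retarded part included. Its observability then becomes a question about the relative entropy of classical records. For bounded current noise, the threshold for detecting the photons below $\Lambda$ is $T\Lambda^5\sim1$, and this exponent cannot be improved. The photons that would have to produce $1/f$ noise have $\Lambda\sim T^{-1}$, far below that threshold.

\appendix

\section{The influence functional and its continuum limit}
\label{app:slice}

Since the commutators are $c$-numbers, the time-ordered product of kicks along a history $x$ is
\[
\prod_j^{\longleftarrow}e^{-\ii x_jB_j}=e^{-\ii x^\top B}\,e^{-\frac\ii2x^\top Kx}.
\]
Also $e^{\ii x^{-\top}B}e^{-\ii x^{+\top}B}=e^{-\ii x_a^\top B}\,e^{\frac\ii2x^{-\top}(K-K^\top)x^+}$. The phases combine to
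\[
-\tfrac\ii2(x^+-x^-)^\top K(x^++x^-)=-\ii x_a^\top Kx_r .
\]
Taking the Gaussian expectation of $e^{-\ii x_a^\top B}$ gives \eqref{eq:FV}.

For continuous time, let the $X_\alpha(t)$ be bounded and piecewise strongly continuous. Let the kernels be bounded and piecewise continuous, apart from a white term. Divide the time interval into slices of length $\tau$, order the pairs $(t_j,\alpha)$ lexicographically, and put $X_j=\sqrt\tau X_\alpha(t_j)$. Unit white noise becomes the identity matrix. Any other kernel $L(t,t')$ becomes the matrix $\tau L(t_j,t_l)$.

Expanding the exponential in \eqref{eq:FV} gives the Dyson--Wick series of the continuous model, with Riemann sums in place of integrals. An insertion of $x_{a,j}$ has norm at most $2\|X_j\|$ on trace-class operators, and an insertion of $x_{r,j}$ has norm at most $\|X_j\|$. The series is therefore dominated by that of
\[
\exp\Big[2\sum_{j,l}\big(|N_{jl}|+|K_{jl}|\big)\|X_j\|\,\|X_l\|\Big],
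\]
whose exponent is bounded uniformly in $\tau$.

By dominated convergence, the states converge in trace norm, and the limit depends only on the limiting kernels. The same argument with two extra insertions gives the convergence of $W$. The matrix norms $\|n\|_2$ and $\|k\|_2$ converge to the $L^2$ norms of the kernels. Hence Theorem~2 holds in continuous time for $\varepsilon<\frac14$, and $d\le4\varepsilon$ holds in general.

\section{Proof of Theorem 5}
\label{app:planck}

Take $q=2\nu+1$, where the integer $\nu\ge1$ is chosen below. Constants may depend on $\nu$, the profiles and the baths.

\paragraph{The noise floor.}
The thermal resistor bath is the sum of a zero-temperature bath with the same retarded kernel and independent classical noise of spectrum $2R_0|\omega|/(e^{|\omega|/\Theta}-1)$. After rescaling $X$, this spectrum is at least $2$ on a fixed band $|\omega|\le\omega_1$. For small $\Lambda$, it remains at least $1$ there in the comparison environment.

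Let $h$ be the causal filter with $\tilde h(\omega)=(1-\ii\omega/\Lambda)^{-\nu}$. Its inverse is $\DD=(1+\Lambda^{-1}\partial_t)^\nu$. To both theories add, in each branch, independent classical noise $\chi$ of spectrum $|\tilde h|^2\mathbf 1_{|\omega|>\omega_1}$. Its variance is $O(\Lambda^{2\nu})$.

For each realization, Duhamel's formula bounds the change in the propagator by $C\|X\|\int_0^T|\chi|\,\dd t$. The final states therefore change by at most $CT\|X\|\Lambda^\nu$. Similarly, $\sqrt s$ increases by at most $CT^{3/2}\|J\|\,\|X\|\Lambda^\nu$. Choose $\nu$ so large that, for large $T$, the first error is below $\sqrt{T\Lambda^5}$ and the second is below $1$.

Both theories now contain classical noise with spectrum at least $|\tilde h|^2$. Extend the experiment to $[-1/\Lambda,T]$ by setting $X=0$ for $t<0$, and restrict $h$ to this interval. Restriction can only decrease $hh^\top$ and $h^\top h$ as quadratic forms. The classical covariance thus dominates the matrix $M$ of \eqref{eq:pair}, and we absorb the positive remainder into $N_0$.

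\paragraph{The retarded kernel.}
From \eqref{eq:dRq},
\[
\delta\gamma(t)=\frac2\pi\operatorname{Re}\int_0^\Lambda R(\omega)\,e^{\ii\omega t}\,(1-e^{\ii\Lambda t})^q\,\dd\omega .
\]
Its derivatives of order $0,\dots,2\nu$ vanish at $t=0$. Hence $\theta\,\delta\gamma'=hkh$ with $k=\theta\,\DD^2\delta\gamma'$. As in \eqref{eq:parts}, $kh\hat X=(\DD\delta\gamma)*\hat J$ on the initial state. In addition, $\int_0^t\DD\delta\gamma=\DD\Gamma(t)$.

The functions $\delta\gamma$ and $\Gamma$ have Fourier support in $|\omega|\le(q+1)\Lambda$. On such functions, $\DD$ has $L^2$ norm at most $(q+2)^\nu$. Since $\Lambda T\ge1$, the estimates in the proof of Theorem~3 give
\[
\|k\|_2\le C\sqrt{T\Lambda^7},\qquad
\sqrt W\le C\Big[\sqrt{T\Lambda^5}\,(1+\sqrt s\,)+\Lambda^{3/2}I_*\Big].
\]

\paragraph{The noise kernel.}
Choose a smooth function $w$ that vanishes near $t=-1/\Lambda$, equals $1$ for $t\ge0$, and satisfies $|w^{(j)}|\le C_j\Lambda^j$. Set
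\[
n(t,t')=\DD_t\DD_{t'}\big[w(t)\,\delta N(t-t')\,w(t')\big].
\]
Then $hnh^\top=\delta N$ on $[0,T]^2$, which is the only region where $X$ is nonzero. The spectrum $\delta N(\omega)$ is $O(\Lambda^2)$ and is supported in $|\omega|\le(q+1)\Lambda$. Leibniz's rule and Plancherel's theorem give $\|n\|_2^2\le C(T+\Lambda^{-1})\Lambda^5\le2CT\Lambda^5$.

Theorem~2, in the form $d\le4\varepsilon$, now bounds the distance between the two theories with $\chi$ added. Removing $\chi$ costs at most $2\sqrt{T\Lambda^5}$, which proves Theorem~5. \hfill$\square$

\end{document}
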